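\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dcvar}{\mathrm{CVaR}_\delta}
\newcommand{\dcr}{\delta\text{-}\mathrm{CR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}

\title{Risk-Sensitive Ski Rental via a Comparison Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Christianson, Sun, Low, and Wierman on \emph{risk-sensitive online algorithms}. The theorem says that continuous-time ski rental has a unique optimal strategy under the $\dcvar$-competitive ratio, and that the inverse CDF of this strategy solves a delay differential equation. The original proof moves probability mass within an optimal strategy and takes seven structural lemmas. We instead compare an arbitrary strategy directly with the solution of the equation. One averaging inequality then gives both optimality and uniqueness. We also recover their estimate $2-2^{-\Theta(\frac{1}{1-\delta})}$ of the optimal ratio and sharpen it to $2-\Theta(e^{-c/(1-\delta)})$, where $c\approx1.25643$ is the positive root of $e^c=1+2c$.
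\end{abstract}

\section{Introduction}

A skier who randomizes the time of purchase can lower the competitive ratio of ski rental from $2$ to $\frac{e}{e-1}$ \cite{karlin}. The gain is in expectation only, and a single run can be far worse than the deterministic rule. To account for such runs, Christianson, Sun, Low, and Wierman \cite{cslw} charge an algorithm the \emph{conditional value-at-risk} ($\dcvar$) of its cost, which averages over the costliest outcomes of total probability $1-\delta$. Their main result identifies the optimal strategy in continuous time for every $\delta\in[0,1)$.

The strategy is easy to guess: it should have the same ratio for every season length. The work in \cite{cslw} lies in showing that an optimum must behave this way. That proof bounds the atoms of an optimal distribution, shows that slack at one season length persists on an interval, and carries the slack to the end of the horizon by repeated transfers of mass. It then deduces that the CDF is continuous and strictly increasing, and only at that point derives the equation. We ask whether the guess can be certified directly, without studying the structure of an unknown optimum.

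\subsection{Contributions}

We show that it can. Our subject is the continuous-time problem; the results of \cite{cslw} on discrete-time ski rental and one-max search are separate, and we do not treat them.

\medskip
\noindent\textbf{(1) Optimal Algorithm and Sharp Rate.} We prove \cite[Theorem 7]{cslw} in full (Theorem~\ref{thm:main}). The proof includes the existence of an optimum, and uniqueness holds among all distributions of the purchase time. We also give a short analysis of the explicit strategy of \cite[Theorem 6]{cslw} (Theorem~\ref{thm:explicit}), and we strengthen the lower bound of \cite[Theorem 8]{cslw} so that the two exponents match (Theorem~\ref{thm:lower}). No result of \cite{cslw} is used in the proofs.

\medskip
\noindent\textbf{(2) Techniques.} We keep one constraint for each \emph{quantile} of the strategy, and we keep it as an inequality. In this form the constraints hold for every distribution, whatever its atoms or gaps, and they are affine and monotone in the inverse CDF. Subtracting the equation of the candidate leaves a statement about averages, which we evaluate at an infimum.

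\medskip
\noindent\textbf{(3) Insights.} Short seasons force every quantile of a competing strategy to be at least that of the candidate. Long seasons forbid the top quantiles from being any larger. These two demands leave room for only one distribution.

\subsection{Related Work}

\paragraph{Risk-aware online algorithms}
The closest work is \cite{cslw}. The model, the delay differential equation, the explicit strategy with its constant $c$, and the idea of expressing the cost through the inverse CDF all come from there. Its mass-transfer proof follows the plan of Dinitz et al.~\cite{dinitz}, who solve ski rental under constraints on tail probabilities. Such constraints have since been studied for two-slope ski rental \cite{cui} and for bidding, line search, and TCP acknowledgment \cite{basiak}. The $\dcvar$ objective has been extended to a variant of the Bahncard problem by Himmelreich et al.~\cite{himmelreich}, a paper we know only through its description in \cite{basiak}. We are not aware of another proof of Theorem~\ref{thm:main}.

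\paragraph{Comparison arguments}
Our tools are classical. The step at the infimum is the usual comparison argument for monotone contractions, familiar from discounted dynamic programming \cite{blackwell}. We solve the delay equation by the method of steps \cite{bellman}, and the exponential weight in our lower bound is a standard device of renewal theory \cite[Chapter XI]{feller}. Related reasoning appears for selling problems. The one-max search lower bound in \cite{cslw} compares finitely many quantiles with fixed thresholds, and Nekouyan et al.~\cite{nekouyan} obtain an optimal static pricing rule from necessary constraints that lead to delay equations. Our contribution is to observe that a comparison argument replaces the whole structural analysis for ski rental.

\subsection{Notation}

We write $[x]^+=\max\{x,0\}$, and $\log$ is the natural logarithm. A nonnegative random variable $X$ has CDF $F_X$ and inverse CDF $F_X^{-1}(p)=\inf\{x\ge0:F_X(x)\ge p\}$. We fix $\delta\in[0,1)$ and put
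\[
N=\frac1{1-\delta}\ge1,
\]
which need not be an integer. The random \emph{seed} $U$ is uniform on $(0,N)$, so an interval of seeds of length $1$ has probability $1-\delta$. The constant $c$ is the positive root of $e^c=1+2c$. It satisfies $1.25<c<1.26$, hence $3.5<e^c<3.52$, and
\begin{equation}\label{eq:c}
\int_{u-1}^u e^{-cv}\,\der v=2e^{-cu}\qquad\text{for all }u.
\end{equation}

\section{Background \& Preliminaries}\label{sec:background}

This section recalls the risk measure and the online problem.

\subsection{The Conditional Value-at-Risk}

\begin{definition}[Conditional Value-at-Risk \cite{ru}]
For a bounded random cost $Z$,
\[
\dcvar[Z]=\inf_{\tau\in\R}\Big\{\tau+\frac1{1-\delta}\,\E[Z-\tau]^+\Big\}.
\]
\end{definition}

In particular $\dcvar[Z]\ge\E[Z]$. If $Z=z(U)$, the expression in braces is $\tau+\int_0^N[z(v)-\tau]^+\,\der v$. For any interval $W\subseteq(0,N)$ of length $1$, this is at least $\tau+\int_W(z(v)-\tau)\,\der v=\int_Wz(v)\,\der v$. Therefore
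\begin{equation}\label{eq:window}
\dcvar[z(U)]\ge\int_Wz(v)\,\der v,
\end{equation}
with equality if, for some $\tau$, we have $z\ge\tau$ a.e.\ on $W$ and $z\le\tau$ a.e.\ off $W$.

\subsection{Continuous-Time Ski Rental}

Renting costs $1$ per unit of time, and we normalize the purchase price to $1$. A \emph{strategy} is the distribution of a purchase time $X\in[0,\infty]$. In a season of length $s>0$, the offline optimum is $\min\{s,1\}$ and the strategy pays
\[
C(X,s)=\begin{cases}1+X&\text{if }X\le s,\\ s&\text{if }X>s.\end{cases}
\]

\begin{definition}[$\dcvar$-Competitive Ratio \cite{cslw}]
The $\dcr$ of a strategy $X$ is
\[
\sup_{s>0}\frac{\dcvar[C(X,s)]}{\min\{s,1\}}.
\]
Its infimum over all strategies is denoted by $\alpha_\delta^*$.
\end{definition}

If $X=\infty$ with positive probability, then $\E[C(X,s)]\to\infty$ as $s\to\infty$ and the $\dcr$ is infinite. Every other strategy can be written as $X=Q(U)$, where $Q(u)=F_X^{-1}(u/N)$ is a nondecreasing function from $(0,N)$ to $[0,\infty)$. We identify the strategy with $Q$.

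\section{\texorpdfstring{$\dcvar$}{CVaR}-Competitive Ski Rental: Optimal Algorithm and Sharp Rate}\label{sec:main}

Suppose the season ends just after seed $u$ has bought. The seeds below $u$ have bought as well, and the costliest of them are those closest to $u$. If $u<1$, they fill only part of a unit interval, and the remainder is filled by seeds that pay at least $Q(u)$. This suggests the quantity
\begin{equation}\label{eq:K}
KQ(u)=[1-u]^+\,Q(u)+\int_{[u-1]^+}^u\big(1+Q(v)\big)\,\der v .
\end{equation}
The next lemma is proved in Appendix~\ref{app:lemma}. Part (b) is a special case of the cost formula in \cite[Lemma 5]{cslw}. Part (a) is the one-sided form that lets us handle arbitrary strategies.

\begin{lemma}\label{lem:K}
\textup{(a)} If a strategy $Q$ has $\dcr$ at most $\alpha$, then $KQ(u)\le\alpha\min\{Q(u),1\}$ for all $u\in(0,N)$.

\noindent\textup{(b)} If $Q:[0,N]\to[0,1]$ is an increasing bijection, then its $\dcr$ equals $\sup_{u\in(0,N]}KQ(u)/Q(u)$.
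\end{lemma}

Part (b) gives a quick analysis of the explicit strategy of \cite[Theorem 6]{cslw}, which we carry out in Appendix~\ref{app:explicit}. We need it only to estimate $\alpha_\delta^*$.

\begin{theorem}\label{thm:explicit}
The strategy $f(u)=(1-e^{-cu})/(1-e^{-cN})$ has $\dcr$ equal to $2-\dfrac1{e^{c/(1-\delta)}-1}$.
\end{theorem}

To find the optimum we solve $K\psi=\alpha\psi$. Differentiating this identity and writing $\phi(t)=\psi(Nt)$ gives the equation in the main theorem.

\begin{theorem}\label{thm:main}
Let $\delta\in[0,1)$. For $\alpha>1$, let $\phi_\alpha$ be the continuous solution on $[0,1]$ of
\[
\phi'(t)=\frac{\phi(t)-\phi(t-(1-\delta))}{\alpha(1-\delta)}\qquad\text{for }t\in(1-\delta,1],
\]
with $\phi(t)=\log\big(1+\frac t{(\alpha-1)(1-\delta)}\big)$ on $[0,1-\delta]$. Exactly one $\alpha>1$ satisfies $\phi_\alpha(1)=1$. This value is $\alpha_\delta^*$, it lies in $[\frac e{e-1},2)$, and $\phi_{\alpha_\delta^*}$ is the inverse CDF of the \textbf{unique optimal} strategy.
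\end{theorem}

The proof is in Appendix~\ref{app:main}, and its central step is as follows. Let $Q$ be any strategy with $\dcr$ at most $\alpha$, and put $g=Q-\psi$. Then $\alpha g\ge KQ-K\psi$, and the right side is an average of values of $g$. So $\alpha\inf g\ge\inf g$, which means $g\ge0$. Long seasons force $g$ to vanish on the last unit interval, and the same inequality carries this back to the origin.

Finally, we show in Appendix~\ref{app:lower} that the exponent in Theorem~\ref{thm:explicit} is the correct one.

\begin{theorem}\label{thm:lower}
For every $\delta\in[0,1)$, we have $\alpha_\delta^*\ge\max\big\{\frac e{e-1},\ 2-9e^{-c/(1-\delta)}\big\}$.
\end{theorem}

This implies the bound $\alpha_\delta^*\ge\max\{\frac e{e-1},2-2^{1-\lfloor N\rfloor}\}$ of \cite[Theorem 8]{cslw}. Indeed, $2-2^{1-\lfloor N\rfloor}\le\frac32<\frac e{e-1}$ when $N<3$, while $9e^{-cN}<9\cdot3.5^{-N}<2^{1-N}$ when $N\ge3$. Together, Theorems~\ref{thm:explicit} and~\ref{thm:lower} give
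\[
e^{-c/(1-\delta)}\ \le\ 2-\alpha_\delta^*\ \le\ 9\,e^{-c/(1-\delta)}\qquad\text{for all }\delta\in[0,1),
\]
and in particular $\alpha_\delta^*=2-2^{-\Theta(\frac1{1-\delta})}$.

\section{Conclusion}

We derived the optimal strategy for risk-sensitive ski rental, and its uniqueness, from one inequality between inverse CDFs. We also determined its advantage over the deterministic rule up to a constant factor. Two natural next questions are (a) whether the argument extends to risk measures that weight the quantiles unevenly, and (b) whether it applies to problems with several purchase decisions, such as multislope ski rental.

\appendix

\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:K}}\label{app:lemma}

Given $u$, let $W$ be the open interval of length $1$ with left endpoint $[u-1]^+$. It lies in $(0,N)$, and its part to the right of $u$ has length $[1-u]^+$.

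(a) Take any $s>Q(u)$. A seed $v\le u$ pays $1+Q(v)$. A seed $v>u$ pays $s$ or $1+Q(v)$, and both are at least $Q(u)$. By \eqref{eq:window},
\[
KQ(u)\le\dcvar[C(Q(U),s)]\le\alpha\min\{s,1\}.
\]
Now let $s\downarrow Q(u)$.

(b) Every season $s>1$ has the same costs and the same offline optimum as $s=1$. Every $s\in(0,1]$ equals $Q(u)$ for one $u\in(0,N]$. In that season a seed $v\le u$ pays $1+Q(v)$, which is increasing in $v$ and at least $1$, and a seed $v>u$ pays $s\le1$. So \eqref{eq:window} is an equality, with $\tau=s$ if $u<1$ and $\tau=1+Q(u-1)$ if $u\ge1$. Hence the $\dcvar$ of the cost is $KQ(u)$, while the offline optimum is $Q(u)$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{app:explicit}

Put $\eta=1/(e^{cN}-1)$, so that $f(u)=(1+\eta)(1-e^{-cu})$ and $0<\eta\le1/(e^c-1)=1/(2c)$. Let $G=(2-\eta)f-Kf$. By Lemma~\ref{lem:K}(b), it suffices to show that $G\ge0$ on $[0,N]$ and $G(N)=0$.

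On $[1,N]$, identity \eqref{eq:c} gives $Kf=2f-\eta$. So $G=\eta(1-f)\ge0$ there, and $G(N)=0$. On $[0,1]$,
\[
1+G'(u)=(1-\eta+u)f'(u)=c(1+\eta)(1-\eta+u)e^{-cu}.
\]
The right side is log-concave, and its value at $0$ is $c(1-\eta^2)\ge c-\frac1{4c}>1$. Thus $\{u\in[0,1]:G'(u)\ge0\}$ is an interval containing $0$, so $G$ attains its minimum on $[0,1]$ at an endpoint. Since $G(0)=0$ and $G(1)\ge0$, we are done. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

In the variable $u=Nt$, the equation for $\psi(u)=\psi_\alpha(u)=\phi_\alpha(u/N)$ reads
\begin{equation}\label{eq:dde}
\psi(u)=\log\Big(1+\frac u{\alpha-1}\Big)\quad(0\le u\le1),\qquad
\alpha\psi'(u)=\psi(u)-\psi(u-1)\quad(u>1).
\end{equation}

\paragraph{Part (1): The candidate.}
On each interval $[k,k+1]$, $k=1,2,\dots$, equation \eqref{eq:dde} is a linear ODE with the unique solution
\[
\psi(u)=e^{(u-k)/\alpha}\psi(k)-\frac1\alpha\int_k^ue^{(u-v)/\alpha}\psi(v-1)\,\der v.
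\]
By induction on $k$, the function $\psi_\alpha(u)$ is well defined and jointly continuous in $\alpha>1$ and $u\ge0$.

It is strictly increasing in $u$. Indeed, $\psi(u)-\psi(u-1)$ is positive at $u=1$. If it had a first zero $u_0>1$, then $\psi'>0$ on $(0,u_0)\setminus\{1\}$, giving the contradiction $\psi(u_0)>\psi(u_0-1)$. Moreover,
\begin{equation}\label{eq:fixed}
K\psi=\alpha\psi,
\end{equation}
because both sides are continuous, vanish at $0$, and have the same derivative away from $1$. To see the last point, note that $(K\psi)'(u)$ equals $1+(1-u)\psi'(u)$ for $u<1$ and $\psi(u)-\psi(u-1)$ for $u>1$, and in both cases this is $\alpha\psi'(u)$ by \eqref{eq:dde}.

For $\alpha=\frac e{e-1}$ we have $\psi(N)\ge\psi(1)=1$. For $\alpha=2$, identity \eqref{eq:fixed} gives $2\psi(N)=\int_{N-1}^N(1+\psi)<1+\psi(N)$, so $\psi(N)<1$. By continuity, some $\alpha\in[\frac e{e-1},2)$ has $\psi_\alpha(N)=1$.

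From now on, fix \emph{any} $\alpha>1$ with $\psi_\alpha(N)=1$. By Lemma~\ref{lem:K}(b) and \eqref{eq:fixed}, the strategy $\psi(U)$ has $\dcr$ exactly $\alpha$. Its inverse CDF is $\phi_\alpha$.

\paragraph{Part (2): Comparison.}
Let $Q$ be any strategy with $\dcr$ at most $\alpha$, and put $g=Q-\psi\ge-1$. Lemma~\ref{lem:K}(a) gives $\alpha Q\ge KQ$. Subtracting \eqref{eq:fixed}, we obtain
\begin{equation}\label{eq:average}
\alpha g(u)\ \ge\ [1-u]^+g(u)+\int_{[u-1]^+}^ug(v)\,\der v\qquad\text{for all }u\in(0,N).
\end{equation}
The right side is an average of values of $g$, since the weights $[1-u]^+$ and $\min\{u,1\}$ sum to $1$. Hence $\alpha\inf g\ge\inf g$. As $\alpha>1$ and $\inf g$ is finite, we conclude that $g\ge0$.

\paragraph{Part (3): Equality.}
For $u\in(N-1,N)$, Lemma~\ref{lem:K}(a) and \eqref{eq:fixed} give
\[
\int_{N-1}^u(1+Q)\ \le\ KQ(u)\ \le\ \alpha\ =\ \alpha\psi(N)\ =\ \int_{N-1}^N(1+\psi).
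\]
Letting $u\uparrow N$ shows that $\int_{N-1}^Ng\le0$, so $g=0$ a.e.\ on $(N-1,N)$. By \eqref{eq:average} and $g\ge0$, each zero $u$ of $g$ forces $g=0$ a.e.\ on $([u-1]^+,u)$. Thus, if $g=0$ a.e.\ on $(a,N)$, taking zeros $u\downarrow a$ shows that $g=0$ a.e.\ on $([a-1]^+,N)$. After finitely many such steps, $g=0$ a.e.\ on $(0,N)$, that is, $Q(U)=\psi(U)$ almost surely.

So $\psi(U)$ has $\dcr$ equal to $\alpha$, and every other strategy has a larger $\dcr$. Therefore $\alpha=\alpha_\delta^*$ and $\psi(U)$ is the unique optimal strategy. Since $\alpha$ was an arbitrary root of $\psi_\alpha(N)=1$, that root is unique. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\alpha=\alpha_\delta^*$, $\psi=\psi_\alpha$, and $\epsilon=2-\alpha$. Theorem~\ref{thm:main} gives $\frac e{e-1}\le\alpha<2$, so $0<\epsilon<\frac12$. Put $w=1+\frac\epsilon2-\psi$, so that $w(N)=\frac\epsilon2$. For $u\in[1,N]$ we have $\psi(u)\ge\psi(1)=\log\frac\alpha{\alpha-1}>\log2>\frac12$, and \eqref{eq:fixed} yields
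\[
\int_{u-1}^uw(v)\,\der v=2+\frac\epsilon2-(2-\epsilon)\psi(u)=2w(u)+\epsilon\Big(\psi(u)-\frac12\Big)>2w(u).
\]
Let $M$ be the maximum of $e^{cu}w(u)$ on $[0,N]$, attained at $u_0$. If $u_0\ge1$, the last display and \eqref{eq:c} give
\[
2w(u_0)<M\int_{u_0-1}^{u_0}e^{-cv}\,\der v=2Me^{-cu_0}=2w(u_0),
\]
which is impossible. So $u_0<1$, and
\[
\frac\epsilon2\,e^{cN}\le M\le e^c\Big(1+\frac\epsilon2\Big)<3.52\cdot1.25=4.4 .
\]
Hence $\epsilon<9e^{-cN}$. \qed

\end{document}
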